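\documentclass[nofootinbib]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{Image separations and flux ratios determine the parameters of a compact lens in fourth order gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The far field of a compact object in power-law $f(R)$ gravity is commonly modeled by a potential with a strength parameter $\sigma$ and a length $r_c$. Earlier numerical work found that the flux ratio of the two lensed images grows as a power of their separation, with an exponent that fixes $\sigma$, for an assumed $r_c$, up to a double degeneracy. We obtain the exact relation in the small-angle regime and remove both the degeneracy and the assumption on $r_c$. We prove that the curves of two different lenses of equal mass meet at most once. Hence any two distinct measurements of separation and flux ratio determine $\sigma$ and $r_c$ uniquely, without the position of the lens. The uniqueness persists for the Virbhadra--Ellis lens equation in sufficiently weak fields. For $\sigma\neq0$ the local exponent exceeds the Schwarzschild one at every flux ratio, although it always tends to 4 at large separations. If the lens is located, two image pairs and one flux ratio determine the mass as well. If neither mass nor position is known, any arc of the curve suffices, but three points may not.
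\end{abstract}

\maketitle

\section{Introduction}

Within General Relativity (GR), galactic rotation curves and the accelerated expansion of the Universe call for dark matter and dark energy. An alternative is to change the gravitational action, most simply by replacing the curvature scalar $R$ with a function $f(R)$. For $f\propto R^n$ a power-law correction to the Newtonian potential has been proposed and fitted to rotation curves \cite{CCT07}. It involves a universal exponent $\sigma$, fixed by $n$, and a length $r_c$ that changes from one object to another. A measurement of $n$ must therefore separate $\sigma$ from an unknown $r_c$.

Gravitational lensing is a natural tool for this. The deflection angle for the corrected potential was derived in Ref.~\cite{CCT06}, and light bending in an exact solution of $R^n$ gravity was studied in Ref.~\cite{Nzioki}. Einstein radii for related potentials have been discussed recently in Ref.~\cite{Budhi}. For $f(R)$ theories with a Yukawa correction, by contrast, the leading deflection has the same form as in GR \cite{Lubini,Stabile}.

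The work closest to ours is that of Horv\'ath, Gergely, Hobill, Capozziello and De Laurentis \cite{HGHCD}. Following Ref.~\cite{HGH}, they considered the flux ratio of the two images as a function of their separation, since these observables need neither the lens position nor the source brightness. From numerical solutions of the Virbhadra--Ellis lens equation \cite{VE}, at given mass, distances and $r_c$, they extracted a power-law exponent $\kappa$ for fourteen values of $\sigma$. It was smallest for the Schwarzschild lens and had a maximum at an intermediate $\sigma$. They concluded that $\sigma$ can be measured up to a double degeneracy. We know of no later work that removes it.

Related questions arise for galaxy lenses in GR. For a pure power-law lens with a known center, O'Riordan, Warren and Mortlock \cite{OWM} related the slope to the position ratio and flux ratio in closed form, and inverted this relation numerically. The lens considered here has a point-mass term in addition, and so lacks the scale invariance used there. For unrestricted circular lenses uniqueness is false, because the source-position transformations of Schneider and Sluse \cite{SS} preserve all image positions and flux ratios.

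In this paper we solve the inverse problem for the lens of Ref.~\cite{HGHCD} analytically. Our main result is that, for given mass and distances, \textit{any two distinct points of the flux ratio--separation curve determine both $\sigma$ and $r_c$}. In the small-angle regime this holds for all $0<\sigma<1$ and $r_c>0$, and the number two is optimal. We also prove the observation of Ref.~\cite{HGHCD} that the Schwarzschild exponent is the smallest, and we give data that suffice when the mass is unknown.

Section \ref{model} specifies the model. In Section \ref{lensing} we derive the exact curve, study its exponent, prove the uniqueness results and pass to the Virbhadra--Ellis equation. The Concluding Remarks discuss their use and limits. Appendix \ref{appA} proves the inequality behind the main result, and Appendix \ref{appB} shows that a third point cannot always replace knowledge of the mass.

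\section{A compact object in power-law $f(R)$ gravity}\label{model}

\subsection{The far-field potential}

The potential proposed in Ref.~\cite{CCT07} for a point mass $m$ is
\begin{equation}
\Phi(r)=-\frac{Gm}{2r}\left[1+\left(\frac{r}{r_c}\right)^{\sigma}\right],\qquad 0\le\sigma<1 .
\end{equation}
For $\sigma=0$ it is Newtonian and $r_c$ drops out. A ray with impact parameter $b$ is deflected by \cite{CCT06}
\begin{equation}
\delta=\frac{2Gm}{c^2b}\left[1+C(\sigma)\left(\frac{b}{r_c}\right)^{\sigma}\right],\qquad
C(\sigma)=\frac{\sqrt{\pi}\,(1-\sigma)\,\Gamma(1-\sigma/2)}{2\,\Gamma(3/2-\sigma/2)} .
\label{delta}
\end{equation}
Here $C(0)=1$, $C(1)=0$, and $C>0$ in between. As in Ref.~\cite{HGHCD}, we take Eq.~(\ref{delta}) as the definition of the lens, and we do not re-examine its derivation from the field equations. The same form of deflection describes, in GR, a point mass inside a halo of density $\propto r^{\sigma-3}$.

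\subsection{The lensing parameters}

Let $D_l$, $D_s$ and $D_{ls}$ be the observer--lens, observer--source and lens--source distances, which are fixed throughout. With $b=D_l\theta$, the reduced deflection $\alpha=(D_{ls}/D_s)\delta$ is
\begin{equation}
\alpha(\theta)=\frac{a}{\theta}+\frac{g}{\theta^{p}},\qquad
p=1-\sigma,\quad a=\frac{2GmD_{ls}}{c^2D_lD_s},\quad g=aC(\sigma)\left(\frac{D_l}{r_c}\right)^{\sigma}.
\label{alpha}
\end{equation}
For $0<\sigma<1$ the triples $(m,r_c,\sigma)$ correspond one-to-one to the triples $(a,g,p)$ with $a,g>0$ and $0<p<1$. The Schwarzschild lens has $p=1$ and $g=a$. In continuity arguments we allow all $g\ge0$ and $0\le p\le1$. Strict inequalities refer to $g>0$ and $0<p<1$.

\section{Weak lensing and its inversion}\label{lensing}

\subsection{The lensing geometry}

Until Section \ref{secVE} we use the small-angle lens equation. The function $F(\theta)=\theta-\alpha(\theta)$ increases from $-\infty$ to $\infty$ on $\theta>0$, and it vanishes at the Einstein angle $\theta_E$. A source at angle $\beta>0$ thus has exactly two images, $\theta_1=x>0$ and $\theta_2=-y<0$, given by
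\begin{equation}
F(x)=\beta=-F(y).
\label{lens}
\end{equation}
We write
\begin{equation}
x=e^{t-u},\qquad y=e^{-t-u}.
\end{equation}
As $\beta$ grows from $0$ to $\infty$, so does $t$. Eliminating $\beta$ gives $x+y=\alpha(x)+\alpha(y)$, that is,
\begin{equation}
h\equiv1-ae^{2u}=g\,e^{(1+p)u}\,\frac{\cosh pt}{\cosh t}.
\label{pair}
\end{equation}
The middle expression decreases with $u$ and the last one increases. Hence there is a unique solution $u(t)$, even in $t$ and analytic in $t$ and in the parameters. The quantity $h\in(0,1)$ is the share of the correction term in the summed deflection of the two rays.

\subsection{Image positions and magnifications}

Primes on functions of $t$ denote $d/dt$. We abbreviate
\begin{equation}
v=u',\qquad T=\tanh t,\qquad S=1-T^2,\qquad P=p\tanh pt,\qquad N=T-P .
\end{equation}
The logarithmic derivative of Eq.~(\ref{pair}) gives
\begin{equation}
v=\phi N,\qquad \frac1\phi=1+p+\frac{2(1-h)}{h}=\frac2h-\sigma,\qquad 0<\phi<\frac1{1+p}.
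\label{v}
\end{equation}
Since $h'=-2(1-h)v$, we have $(1/\phi)'=(1/\phi+1-p)(1/\phi-1-p)v$, or
\begin{equation}
\phi'=-Qv,\qquad Q=(1-p\phi)^2-\phi^2>0,\qquad v'=\phi N'-QNv .
\label{phi}
\end{equation}
Thus $u$ and $Q$ increase with $t$, while $\phi$ and $h$ decrease.

The ratio $\tanh pt/\tanh t$ has the positive logarithmic derivative $2p/\sinh2pt-2/\sinh2t$. Therefore $N/T$ decreases from its initial value $1-p^2$, and $N'<NS/T$. With $z=v/T$ we obtain, for $t>0$,
\begin{equation}
0<z<1-p,\qquad v'<\phi N'<zS .
\label{zb}
\end{equation}

The magnifications are $\mu_i=|(\theta_i/\beta)\,d\theta_i/d\beta|$, so the flux ratio is $\mathcal F=\mu_1/\mu_2=-x\,dx/(y\,dy)$. Together with the separation $\Delta=x+y$ this yields the exact curve
\begin{equation}
\Delta=2e^{-u}\cosh t,\qquad \mathcal F=e^{4t}\,\frac{1-v}{1+v}.
\label{curve}
\end{equation}
Put $L=\ln\Delta$ and $\ell=\ln\mathcal F$. From Eq.~(\ref{zb}) and $S\le1-v^2$ we get
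\begin{equation}
L'=T(1-z)>0,\qquad \ell'=4-\frac{2v'}{1-v^2}>4-2z>2 .
\label{der}
\end{equation}
By continuity $\ell'\ge2$ also at $t=0$ and on the boundary of the parameter range. Consequently every flux ratio $\mathcal F\ge1$ occurs exactly once, and $L$ is a smooth function of $(\ell;a,g,p)$. The Einstein ring is the point $\mathcal F=1$, $\Delta=2\theta_E$.

\subsection{Power-law behavior}

The local exponent of the curve is $\kappa=d\ell/dL$. For a point mass ($p=1$ or $g=0$) we have $v=0$ and recover the standard relations
\begin{equation}
\Delta=2\theta_E\cosh(\ell/4),\qquad \kappa_{\rm Sch}=4\coth(\ell/4).
\label{schw}
\end{equation}
In general, convexity of $\artanh$ gives $\ell/4=t-\frac12\artanh(zT)\ge(1-z/2)t$. Concavity of $\tanh$ then gives $\tanh(\ell/4)\ge(1-z/2)T$. Combining this with Eq.~(\ref{der}),
\begin{equation}
\frac{\kappa}{\kappa_{\rm Sch}}>\frac{(1-z/2)^2}{1-z}=1+\frac{z^2}{4(1-z)} .
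\label{excess}
\end{equation}
As $t\to\infty$, $u$ stays bounded because $ae^{2u}<1$, so Eq.~(\ref{pair}) gives $h\to0$. Then $\phi$, $v$ and $v'$ tend to zero, and $e^{2u}\to1/a$. We have shown the following.

\medskip
\noindent\textbf{Result 1.} \textit{For all $0<\sigma<1$, $r_c$ and $m$, the local exponent at any flux ratio $\mathcal F>1$ is strictly larger than the Schwarzschild exponent at that flux ratio. At large separations $\kappa\to4$ and $\mathcal F/\Delta^4\to a^{-2}$, whatever the value of $\sigma$.}
\medskip

An exponent that depends on $\sigma$ can therefore only describe a finite part of the curve. To define it, take $J\ge2$ flux ratios with $0\le\ell_1<\dots<\ell_J$, and let $\langle\cdot\rangle$ be an average over them with any fixed positive weights. The least-squares fit of $L$ against $\ell$ is the power law $\mathcal F=e^{\langle\ell\rangle}(\Delta/\bar\Delta)^{\bar\kappa}$, where
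\begin{equation}
\ln\bar\Delta=\langle L\rangle,\qquad
\frac1{\bar\kappa}=\frac{\langle(\ell-\langle\ell\rangle)L\rangle}{\langle(\ell-\langle\ell\rangle)^2\rangle}.
\label{fit}
\end{equation}
For $J=2$ this is the power law through the two points.

All point masses give the same value $\bar\kappa_{\rm Sch}$. By Eq.~(\ref{excess}), $L-\ln\cosh(\ell/4)$ is strictly decreasing for $0<\sigma<1$, so that $\bar\kappa>\bar\kappa_{\rm Sch}$. This explains the degeneracy found in Ref.~\cite{HGHCD}. At fixed $r_c$, the lens is a point mass both at $\sigma=0$ and in the limit $\sigma\to1$, where $C\to0$. Every value of $\bar\kappa$ strictly between $\bar\kappa_{\rm Sch}$ and the maximum is then taken at least twice.

\subsection{Removal of the degeneracy}\label{main}

We now fix the mass and let the data determine $r_c$. The first step is to find how the separation at a given flux ratio responds to the parameters.

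Let a dot denote $\partial/\partial\ln g$ or $\partial/\partial p$ at fixed $t$ and $a$. Equation~(\ref{pair}) gives $\dot u=-\phi w$, where $w=1$ in the first case and
\begin{equation}
w=\chi\equiv u+t\tanh pt
\end{equation}
in the second. By Eq.~(\ref{phi}), $\dot v=-\phi(w'-QNw)$. To keep $\ell$ fixed, $t$ must change at the rate $\dot v/Z$, where
\begin{equation}
Z=\tfrac12(1-v^2)\ell'=2(1-v^2)-v'>0 .
\end{equation}
Hence $L$ changes at the rate $-\dot u+(T-v)\dot v/Z=(\phi/Z)[Yw-(T-v)w']$, with
\begin{equation}
Y=Z+QN(T-v)=2(1-v^2)-\phi N'+QNT>0 .
\label{Y}
\end{equation}
In terms of $\lambda=\phi Y/Z>0$ and $k=(T-v)/Y$, the two responses are
\begin{equation}
\left.\frac{\partial L}{\partial\ln g}\right|_{\ell}=\lambda,\qquad
\left.\frac{\partial L}{\partial p}\right|_{\ell}=\lambda X,\qquad X=\chi-k\chi' .
\label{response}
\end{equation}
The decisive fact is that their ratio $X$ is monotonic along the whole curve. In Appendix \ref{appA} we prove, for all $a,g>0$ and $0<p<1$, that
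\begin{equation}
X'\ge Tk\chi'>0\qquad(t>0).
\label{key}
\end{equation}

Fix $p\in[0,1]$. The first of Eqs.~(\ref{response}) and the positivity of $\lambda$ also hold at $p=0$ and $p=1$, so $\bar\Delta$ increases strictly with $g$. At $g=0$ it equals
\begin{equation}
\bar\Delta_0=2\sqrt a\,\exp\langle\ln\cosh(\ell/4)\rangle .
\end{equation}
It diverges as $g\to\infty$, since $\Delta\ge2\theta_E\ge2g^{1/(1+p)}$. Each $\bar\Delta>\bar\Delta_0$ is therefore produced by exactly one amplitude $g(p)$, which is smooth in $p$.

Now move along this family of constant $\bar\Delta$, with $0<p<1$. Let the subscript $i$ denote values at $\ell_i$. Then
\begin{equation}
\frac{dL_i}{dp}=\lambda_i\left(X_i+\frac{d\ln g}{dp}\right),\qquad \left\langle\frac{dL}{dp}\right\rangle=0 .
\end{equation}
Thus $-d\ln g/dp=\langle\lambda X\rangle/\langle\lambda\rangle$ is a weighted mean of the $X_i$. By Eq.~(\ref{key}) it equals the value of $X$ at some $\ell_*\in(\ell_1,\ell_J)$, and $dL_i/dp$ has the sign of $\ell_i-\ell_*$. It follows that
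\begin{equation}
\frac{d}{dp}\,\frac1{\bar\kappa}=\frac{\langle(\ell-\ell_*)\,dL/dp\rangle}{\langle(\ell-\langle\ell\rangle)^2\rangle}>0 .
\label{mono}
\end{equation}
Since $\sigma=1-p$, the exponent increases strictly with $\sigma$. It runs from $\bar\kappa_{\rm Sch}$ at $p=1$ to its value at $p=0$, which we call $\bar\kappa_{\max}(\bar\Delta)$. This proves our main result.

\medskip
\noindent\textbf{Result 2.} \textit{Fix the mass, the distances, and any two or more distinct flux ratios.}
\begin{itemize}
\item[i)] \textit{At fixed normalization $\bar\Delta$, the exponent $\bar\kappa$ is strictly increasing in $\sigma$.}
\item[ii)] \textit{The map $(\sigma,r_c)\mapsto(\bar\Delta,\bar\kappa)$ is a smooth bijection, with nonzero Jacobian, from $(0,1)\times(0,\infty)$ onto the region}
\begin{equation}
\bar\Delta>\bar\Delta_0,\qquad \bar\kappa_{\rm Sch}<\bar\kappa<\bar\kappa_{\max}(\bar\Delta).
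\label{region}
\end{equation}
\textit{The Schwarzschild lens corresponds to the boundary point $(\sqrt2\,\bar\Delta_0,\bar\kappa_{\rm Sch})$.}
\item[iii)] \textit{In particular, taking $J=2$, the curves of two different lenses of the same mass have at most one common point.}
\end{itemize}

One point is not enough, since the construction of $g(p)$ with a single flux ratio fits it for every $\sigma\in(0,1)$. The proof also gives an inversion procedure made of two nested monotonic searches: find $g(p)$ from $\bar\Delta$, and then $p$ from $\bar\kappa$. Finally $r_c=D_l[aC(\sigma)/g]^{1/\sigma}$.

The upper boundary of the region (\ref{region}) is elementary, because for $p=0$ Eq.~(\ref{lens}) gives $x,y=\frac12[g\pm\beta+\sqrt{(g\pm\beta)^2+4a}\,]$. As an example, let the first point be an Einstein ring with $\theta_E=2\sqrt a$, so that $g=\frac32\sqrt a$ at $p=0$. The choice $\beta=g$ gives $y=\sqrt a$, $x=\frac12(3+\sqrt{13})\sqrt a$ and $\mathcal F\simeq6.05$. At this flux ratio, $\Delta/\theta_E$ falls monotonically from the point-mass value $2.206$ to $(5+\sqrt{13})/4\simeq2.151$ as $\sigma$ runs from 0 to 1.

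\subsection{Lenses of unknown mass}

Suppose first that the lens is located, so that the image pairs $(x,y)$, or equivalently $(t,u)$, are measured. By Eq.~(\ref{curve}) the flux ratio of a pair supplies the slope $v$. We must therefore count the intersections and tangencies of the graphs $u(t)$ of two different lenses.

The Schwarzschild graphs are horizontal, and all others have $v>0$ for $t>0$. So a Schwarzschild graph meets any other graph at most once, and is not tangent to it at any $t>0$.

It remains to compare $(a,g,p)$ and $(\tilde a,\tilde g,\tilde p)$ with $0<\tilde p\le p<1$. Insert the function $u(t)$ of the first lens into Eq.~(\ref{pair}) for the second, and divide by $h$. The common pairs are then the solutions of
\begin{equation}
\frac{\tilde g}{g}\,W=\frac{\tilde a}{a}+\left(1-\frac{\tilde a}{a}\right)\frac1h,\qquad
W=e^{-(p-\tilde p)u}\,\frac{\cosh\tilde pt}{\cosh pt},
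\label{line}
\end{equation}
and a tangency is a multiple root. Since $(1/h)'=QN/(2\phi)>0$, we may use $1/h$ as the variable, and the right side is then a straight line. If $\tilde p=p$, then $W=1$. In that case there is at most one root, it is simple, and there is none when $\tilde a=a$.

If $\tilde p<p$, put $\tilde P=\tilde p\tanh\tilde pt$. Differentiation gives
\begin{equation}
-\frac{dW}{d(1/h)}=2(p-\tilde p)\frac{\phi^2W}{Q}
+2e^{-(p-\tilde p)u}\left[\frac{\phi\cosh t}{Q\cosh pt}\right]\left[\frac{(P-\tilde P)\cosh\tilde pt}{N\cosh t}\right]>0 .
\label{convex}
\end{equation}
The first term decreases with $t$, and so does the exponential. By Eq.~(\ref{phi}), the logarithmic derivative of the first bracket is
\begin{equation}
-QN-2[p+(1-p^2)\phi]\phi N+N=-(1-p^2)\phi^2N<0 .
\end{equation}
After multiplying its numerator and denominator by $\cosh pt$, the second bracket becomes
\begin{equation}
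\frac{p^2-\tilde p^2}{1-p^2}\;\frac{\int_0^t\cosh p\xi\,\cosh\tilde p\xi\,d\xi}{\int_0^t\cosh p\xi\,\cosh\xi\,d\xi}.
\end{equation}
This is proportional to a weighted running mean of the decreasing function $\cosh\tilde p\xi/\cosh\xi$, so it decreases too.

Hence $W$ is a strictly decreasing, strictly convex function of $1/h$. A line meets its graph at most twice, and a tangent line meets it only once. For $\tilde a=a$ the line is horizontal and cannot be tangent at $t>0$. This gives the next result.

\medskip
\noindent\textbf{Result 3.} \textit{If the lens position is known, then $m$, $\sigma$ and (for $\sigma\ne0$) $r_c$ are determined by any three distinct image pairs. They are also determined by two distinct pairs and the flux ratio of one of them with $\beta>0$. If the mass is known too, one pair with $\beta>0$ and its flux ratio suffice.}
\medskip

For density slopes between 2 and 3, this extends the conclusion of Ref.~\cite{OWM} to lenses with a central point mass.

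Suppose next that neither the mass nor the position is known. Here we can treat any finite sum $\alpha=\sum_jg_j\theta^{-p_j}$ with $g_j,p_j>0$. For such a lens $F_\theta=dF/d\theta$ is positive and strictly decreasing, so for $\beta>0$
\begin{equation}
\omega\equiv-\frac{dx}{dy}=\frac{F_\theta(y)}{F_\theta(x)}>1 .
\end{equation}
Thus $d\Delta/d\beta>0$, and $y$ and $\mathcal F$ are analytic functions of $\Delta\in(2\theta_E,\infty)$. They satisfy
\begin{equation}
\frac{dy}{d\Delta}=-\frac1{\omega-1},\qquad \omega=\frac{\mathcal F(\Delta)\,y}{\Delta-y}.
\label{ode}
\end{equation}

If two such lenses share an arc of the curve, analyticity gives them the same $\mathcal F(\Delta)$ for all large $\Delta$. The right side of the differential equation (\ref{ode}) increases with $y$ where $\omega>1$, so $|y-\tilde y|$ cannot decrease with $\Delta$. It tends to zero at infinity, and therefore vanishes. The lens equation now gives
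\begin{equation}
\alpha(y)-\tilde\alpha(y)=\tilde\alpha(x)-\alpha(x)\longrightarrow0\qquad(y\to0,\ x\to\infty).
\end{equation}
A nonzero finite combination of negative powers is unbounded at the origin. Hence $\alpha=\tilde\alpha$.

\medskip
\noindent\textbf{Result 4.} \textit{Any arc of the flux ratio--separation curve determines the deflection law among all finite positive sums of decaying powers. In particular it determines $m$, $\sigma$ and (for $\sigma\neq0$) $r_c$.}
\medskip

Counting parameters might suggest that three points of the curve always suffice for the lens (\ref{alpha}). Appendix \ref{appB} shows that they do not.

\subsection{The Virbhadra--Ellis lens equation}\label{secVE}

The lens equation used in Ref.~\cite{HGHCD} is \cite{VE}
\begin{equation}
\tan(s\beta)=\tan|\theta|-d\,[\tan|\theta|+\tan(\delta-|\theta|)],\qquad d=D_{ls}/D_s,\quad s=\operatorname{sgn}\theta ,
\label{VEeq}
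\end{equation}
with $b=D_l|\theta|$. Set $\epsilon=\sqrt a$, $|\theta|=\epsilon\vartheta$, $\gamma=g/\epsilon^{1+p}$ and $\hat\alpha=1/\vartheta+\gamma\vartheta^{-p}$. Then
\begin{equation}
\frac{s\beta}{\epsilon}=\frac1\epsilon\arctan\left\{(1-d)\tan(\epsilon\vartheta)-d\tan[\epsilon(\hat\alpha/d-\vartheta)]\right\}
=\vartheta-\hat\alpha+O(\epsilon^2),
\end{equation}
which is jointly analytic in $\vartheta$, $\gamma$, $p$ and $\epsilon^2$.

Fix $d$, the flux ratios, their weights, and a compact rectangle $K\subset\mathbb R\times(0,1)$ of values of $(\ln\gamma,p)$. Let $\Psi_\epsilon$ be the map from $K$ to $(\ln(\bar\Delta/\epsilon),1/\bar\kappa)$, computed for the two weak-field images of Eq.~(\ref{VEeq}).

Equations (\ref{curve}) remain valid, because they use only the definition of the magnifications. At $\epsilon=0$ the condition for an image pair has a nonzero $u$-derivative, and $\ell'\ge2$. The implicit function theorem, applied first to $u(t)$ and then to $t(\ell)$, shows that $\Psi_\epsilon-\Psi_0$ and its first derivatives are $O(\epsilon^2)$ uniformly on $K$.

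By Result 2, $\Psi_0$ is injective with nonzero Jacobian. Compactness then gives a constant $c_K>0$ with $|\Psi_0(\zeta)-\Psi_0(\tilde\zeta)|\ge c_K|\zeta-\tilde\zeta|$ for all $\zeta,\tilde\zeta\in K$. Therefore
\begin{equation}
|\Psi_\epsilon(\zeta)-\Psi_\epsilon(\tilde\zeta)|\ge[c_K-O(a)]\,|\zeta-\tilde\zeta| .
\end{equation}
\textit{On every such parameter range, the uniqueness in Result 2 holds for the Virbhadra--Ellis equation once $a$ is small enough, and the parameters are Lipschitz functions of the data.} We have not computed the threshold on $a$, which depends on $K$, $d$ and the sampling. The flux ratio curves of Ref.~\cite{HGHCD} have $a=6.75\times10^{-9}$.

\section{Concluding remarks}

We have derived the exact small-angle relation between flux ratio and image separation for the lens (\ref{delta}). It is a power law only in an effective sense: its exponent exceeds the Schwarzschild one at every flux ratio, but tends to 4 for every $\sigma$.

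The double degeneracy of Ref.~\cite{HGHCD} arises when $r_c$ is held fixed and only the exponent is used. When the measured normalization is held fixed instead, the exponent is strictly monotonic in $\sigma$. The same observables then give both $\sigma$ and $r_c$. Data that lie outside the region (\ref{region}) and differ from the Schwarzschild point exclude the model for that mass. Results 3 and 4 dispense with the mass, at the price of knowing the lens position or an arc of the curve.

The results assume an isolated circular lens and point sources at a common distance. A single source moving behind the lens provides such data, and interferometry has begun to resolve microlensed images \cite{Dong}, including at more than one epoch \cite{Mroz}. Uniqueness does not guarantee precision, however. Both responses in Eq.~(\ref{response}) carry the factor $\phi$, which is small when the correction term contributes little to the deflection. Nor can these data distinguish the modified potential from a halo in GR with the same deflection law.

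\appendix

\section{Monotonicity of the response ratio}\label{appA}

Here we prove Eq.~(\ref{key}). Throughout, $t>0$.

\textit{Two elementary bounds.} With $\psi(\xi)=\tanh\xi+\xi\sech^2\xi$ we have
\begin{equation}
N=\int_p^1\psi(qt)\,dq,\qquad \chi'=\phi N+\psi(pt)>0 .
\end{equation}
The function $\psi(\xi)/\xi$ decreases, and therefore so does $N/t$. Since $\phi$ decreases too, $\chi'/t$ is decreasing, that is,
\begin{equation}
\chi''/\chi'\le1/t .
\label{chi}
\end{equation}
Moreover, $\tanh\xi\ge\xi\sech^2\xi$ implies
$d\psi/d\xi=2(1-\xi\tanh\xi)\sech^2\xi\ge-2\xi\sech^2\xi\ge-\psi$. Hence
\begin{equation}
N'\ge-\int_p^1q\,\psi(qt)\,dq\ge-N .
\label{Nlow}
\end{equation}

\textit{A differential inequality for $Y$.} We claim that
\begin{equation}
E\equiv Y'+(2v+QN)Y\ge0 .
\label{E}
\end{equation}
From $N'=S-P'$ and $P'=p^2-P^2$ we find $N''=-2TS+2PP'=-2NS-2PN'$. Differentiating the last form of Eq.~(\ref{Y}) and using Eq.~(\ref{phi}) then gives
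\begin{equation}
Y'=2vS+(2P-4v)\phi N'+Q(T+v)N'+4QNv^2+QNS+Q'NT .
\label{Yp}
\end{equation}
The last two terms are positive. There are two cases.
\begin{itemize}
\item[i)] Let $N'\ge0$. By Eq.~(\ref{zb}), $\phi N'\le S$. Therefore $Y'\ge2vS-4vS=-2vS$ and $Y\ge2(1-v^2)-S\ge S$. This gives $E\ge0$.
\item[ii)] Let $N'<0$. Then $Y\ge2(1-v^2)$. Equation (\ref{Nlow}), together with $P<p$ and $T<1$, gives $Y'\ge-2pv-QN(1+v)+4QNv^2$. Consequently
\begin{equation}
E\ge2v\,[2(1-v^2)-p]+QN\,(1-v+2v^2).
\end{equation}
Both terms are positive, because $v<z<1-p$ implies $1-v^2>1-v>p$.
\end{itemize}

\textit{Conclusion.} By Eq.~(\ref{Y}), $Y+v'=2(1-v^2)+QN(T-v)$. Also $2(1-v^2)-S=S+2(T^2-v^2)$. With $k=(T-v)/Y$ we obtain
\begin{equation}
\frac{1-k'}{k}=\frac{Y+v'-S}{T-v}+\frac{Y'}{Y}
=\frac EY+2T+\frac{S}{T-v}\ge2T+\frac ST=T+\frac1T .
\end{equation}
Since $T\le t$, Eq.~(\ref{chi}) now gives
\begin{equation}
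X'=k\chi'\left(\frac{1-k'}{k}-\frac{\chi''}{\chi'}\right)\ge k\chi'\left(T+\frac1T-\frac1t\right)\ge Tk\chi' ,
\end{equation}
which is Eq.~(\ref{key}).

\section{Three points near the Einstein ring}\label{appB}

We show that, for any three distinct flux ratios sufficiently close to 1, there are two different lenses (\ref{alpha}) with the same three separations.

Expand $u=u_0+u_1t^2+u_2t^4+\dots$. Equations (\ref{v}) and (\ref{phi}), with $N=(1-p^2)t-\frac13(1-p^4)t^3+\dots$, give
\begin{equation}
u_0=-\ln\theta_E,\qquad u_1=\tfrac12(1-p^2)\phi(0),\qquad u_2=-\frac{u_1}{12}\left(5-p^2-12pu_1-12u_1^2\right).
\end{equation}
The numbers $(u_0,u_1,p)$ are smooth coordinates on the space of lenses with $0<\sigma<1$. They range over the connected open set $u_0\in\mathbb R$, $0<p<1$, $0<u_1<(1-p)/2$. At fixed $u_1$ we have $\partial u_2/\partial p=u_1(p/6+u_1)>0$.

From Eq.~(\ref{curve}),
\begin{align}
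\ell&=4(1-u_1)t-\left(8u_2+\tfrac{16}{3}u_1^3\right)t^3+\dots,\\
L&=\ln2-u_0+\left(\tfrac12-u_1\right)t^2-\left(\tfrac1{12}+u_2\right)t^4+\dots .
\end{align}
Eliminating $t$ gives the convergent series $L=e_0+e_1\ell^2+e_2\ell^4+\dots$, with
\begin{equation}
e_0=\ln2-u_0,\qquad e_1=\frac{1-2u_1}{32(1-u_1)^2},\qquad e_2=\frac{(1-3u_1)\,u_2}{256(1-u_1)^5}+H(u_1),
\end{equation}
where $H$ depends on $u_1$ alone. The Jacobian matrix is triangular, and
\begin{equation}
\frac{\partial(e_0,e_1,e_2)}{\partial(u_0,u_1,p)}=\frac{u_1^2\,(p/6+u_1)\,(1-3u_1)}{4096\,(1-u_1)^8}.
\label{jac}
\end{equation}

Choose one lens with $u_1<1/3$ and another with $u_1>1/3$. The latter exists for $\sigma>2/3$. Taking divided differences in $\ell^2$ shows that the Jacobian of $(L_1,L_2,L_3)$, divided by $\prod_{i<j}(\ell_j^2-\ell_i^2)$, tends to the expression (\ref{jac}) as the $\ell_i$ tend to zero. For small $\ell_i$ it therefore has opposite signs at the two chosen lenses.

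An injective continuous map from a connected open subset of $\mathbb R^3$ into $\mathbb R^3$ has the same local degree, $+1$ or $-1$, at every point. The map from lenses to $(L_1,L_2,L_3)$ is thus not injective. By Result 2, two different lenses with the same three separations must have different masses.

\end{document}
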